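\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\e}{{\mathrm e}}

\title{Travelling Waves in the Zeldovich-Frank-Kamenetskii Equation\\ as a Regular Perturbation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jelbart, Kristiansen and Szmolyan on travelling waves in the \textit{Zeldovich-Frank-Kamenetskii (ZFK) equation} with high activation energy $1/\eps$. The theorem states that the minimum wave speed $\overline c(\eps)$ is $C^\infty$ up to $\eps=0$, gives $\overline c(0)$ and $\overline c'(0)$, and identifies the limiting shape of the waves. The original proof passes through a line of resonant saddles by means of a normal form, constructed by induction for each order of smoothness. We show that this passage can be avoided. After one rational change of variables, the convective-diffusive zone and its overlap with the reactive-diffusive zone are described by a single hyperbolic saddle of a planar vector field which is smooth at $\eps=0$. The stable manifold theorem and the implicit function theorem then give $\overline c$ and all of its smoothness in one step. The remaining assertions follow from an energy identity and a comparison in the phase plane.
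\end{abstract}

\section{Introduction}
\label{sec:introduction}

A differential equation which contains a term like $\e^{x/\eps}$ typically has one limit as $\eps\to0$ where $x<0$, and another where $x=\mathcal O(\eps)$. The two limits are often easy to solve, and the work lies in joining them. Geometric blow-up provides a systematic way of doing so, see e.g.~\cite{JKSW,Kristiansen}. A classical example comes from combustion theory \cite{Clavin,Williams}, where planar premixed flames are modelled by the \textit{Zeldovich-Frank-Kamenetskii (ZFK) equation}
\begin{equation}
\label{eq:ZFK}
\theta_t=\theta_{xx}+\omega(\theta),\qquad
\omega(\theta):=\frac{1}{2\eps^2}\,\theta(1-\theta)\,\e^{-(1-\theta)/\eps}.
\end{equation}
Here $\theta\in[0,1]$ is a reduced temperature and $1/\eps$ is the Zeldovich number. Since \cite{ZFK}, such flames have been described in terms of a \textit{convective-diffusive zone} $1-\theta\gg\eps$, in which the reaction is negligible, and a \textit{reactive-diffusive zone} $1-\theta=\mathcal O(\eps)$.

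For fixed $\eps$, it is classical that the admissible wave speeds form a half-line $[\overline c(\eps),\infty)$ \cite{AW,HR}. For related models, formal two-term expansions of the speed as $\eps\to0$ go back to Bush and Fendell \cite{BF}, and the leading term was justified by Berestycki, Nicolaenko and Scheurer \cite{BNS}. For \eqref{eq:ZFK}, Jelbart, Kristiansen and Szmolyan \cite{JKS} proved that $\overline c$ is $C^\infty$ on an interval $[0,\eps_0)$, computed $\overline c'(0)$, and found the limits of the corresponding heteroclinic orbits. Their proof combines a cylindrical blow-up, Fenichel theory, and a study of the transition map past a line of resonant saddles which rests on a normal form of De Maesschalck and Schecter \cite{DMS}. More recently, Jelbart \cite{Jelbart} extended the blow-up approach to other Lewis numbers, where it gives a continuous speed function. Fern\'andez Bonder \cite{FB} used an energy identity to obtain a two-term expansion of the speed for a reaction with an ignition cut-off. To our knowledge, \cite{JKS} contains the only previous proof of smoothness at $\eps=0$.

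In this work we prove the main theorem of \cite{JKS} by regular perturbation theory in the plane. Let $c$ be the wave speed and $\eta$ the slope of the profile. In the variables $(s,w)$ defined by
\[
s=\frac{\eps}{1-\theta},\qquad \frac{\eta}{\theta}=c-sw,
\]
the travelling wave equation becomes
\[
s'=s-\eps,\qquad w'=-w+\frac{s^{-3}\e^{-1/s}}{2(c-sw)} .
\]
The small parameter now appears only as an additive constant, and the origin is a hyperbolic saddle when $\eps=0$. Its \textit{local} unstable manifold reaches from the unburnt state $\theta=0$ all the way into the reactive-diffusive zone, so there is no intermediate region left to analyse.

This reduction is our contribution. Its ingredients have precedents: $s$ is the chart coordinate $\eps_1$ of \cite{JKS}, where the flatness of $\e^{-1/s}$ is also exploited, and the Riccati variable $\eta/\theta$ is standard (its reciprocal is used near $\theta=0$ in \cite{JKS}). The equations in the reactive-diffusive zone are those of \cite{JKS}. The comparison of orbits with different speeds is classical \cite{AW,HR}, as is the energy identity, which we use to find $\overline c'(0)$ in the same spirit as \cite{FB}. None of the results of these papers is assumed.

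The paper is organised as follows. Section \ref{sec:waves} formulates the travelling wave problem, and Section \ref{sec:analysis} treats each of the two zones as a regular perturbation problem. The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:summary} contains some closing remarks.

\section{The ZFK equation and its travelling waves}
\label{sec:waves}

Waves of \eqref{eq:ZFK} which depend on $z=x+ct$ satisfy
\begin{equation}
\label{eq:system}
\dot\theta=\eta,\qquad \dot\eta=c\eta-\omega(\theta),
\end{equation}
where the dot stands for $\dd/\dd z$. As in \cite{JKS} we take $c>0$; negative speeds are covered by the symmetry $(\eta,z,c)\mapsto(-\eta,-z,-c)$. By a \textit{connection} we mean a heteroclinic orbit between the equilibria $p_-=(0,0)$ and $p_+=(1,0)$ which lies in the strip $0\le\theta\le1$.

The point $p_+$ is a saddle. Its stable manifold is tangent to the line
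\begin{equation}
\label{eq:m}
\eta=m(c)(1-\theta),\qquad m(c):=\tfrac12\left(\sqrt{c^2+2\eps^{-2}}-c\right),
\end{equation}
and $m$ is strictly decreasing. The eigenvalues at $p_-$ are the roots of
\begin{equation}
\label{eq:char}
\lambda^2-c\lambda+a=0,\qquad a:=\omega'(0)=\tfrac12\eps^{-2}\e^{-1/\eps},
\end{equation}
with eigenvectors $(1,\lambda)$. When the roots are real we denote them by $\lambda_w(c)\le\lambda_s(c)$, and we note that $\lambda_s$ is strictly increasing. If $\lambda_w<\lambda_s$, then $p_-$ is an unstable node, and a connection is called \textit{strong} or \textit{weak} according to whether it leaves $p_-$ with slope $\lambda_s$ or $\lambda_w$.

We shall write
\begin{equation}
\label{eq:g}
\omega(\theta)=\frac{\theta}{\eps}\,g(y),\qquad y:=\frac{1-\theta}{\eps},\qquad g(y):=\tfrac12\,y\,\e^{-y}.
\end{equation}
Integration in $y$ gives
\begin{equation}
\label{eq:mass}
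2\int_0^1\omega\,\dd\theta=1-2\eps+(1+2\eps)\e^{-1/\eps}<2\int_0^\infty g\,\dd y=1 .
\end{equation}
The following standard properties hold for all $c,\eps>0$.

\begin{lemma}
\label{lem:graph}
A connection runs from $p_-$ to $p_+$. Its closure is the graph $\eta=P(\theta)$ of a continuous function on $[0,1]$ with $P(0)=P(1)=0$ and $P>0$ on $(0,1)$. This function satisfies
\begin{equation}
\label{eq:energy}
P'=c-\frac{\omega}{P}\quad\text{on }(0,1),\qquad
\tfrac12P(\theta)^2=\int_\theta^1(\omega-cP)\quad\text{on }[0,1],
\end{equation}
and $P'(0)$ exists and is a real root of \eqref{eq:char}.
\end{lemma}

\begin{proof}
Since $\eta$ is bounded, \eqref{eq:system} gives $\eta(z)=\int_z^\infty\e^{c(z-t)}\omega(\theta(t))\,\dd t$. This is positive, because $\omega\ge0$ and $\omega(\theta(t))$ cannot vanish on a half-line unless the orbit is an equilibrium. Hence $\theta$ increases from $0$ to $1$, and the orbit is a graph satisfying the first equation in \eqref{eq:energy}. Multiplying by $P$ and integrating gives the second.

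Since $P'\le c$, the ratio $v=\eta/\theta$ lies in $(0,c]$. It satisfies $\dot v=-(v^2-cv+\omega(\theta)/\theta)$, and $\omega(\theta)/\theta\to a$ as $z\to-\infty$. For sufficiently negative $z$, a given level which is not a root of \eqref{eq:char} can therefore be crossed by $v$ in one direction only. So $v$ has a limit as $z\to-\infty$. Then $\dot v$ also has a limit, which must be zero.
\end{proof}

\section{Regular perturbation analysis}
\label{sec:analysis}

We use the stable manifold theorem with parameters, see e.g.~\cite[Sec.~9.2]{Teschl}, together with the smooth dependence of flows on initial data and parameters, in the following form.

\medskip
\noindent\textbf{(S)} \textit{Let a planar vector field be $C^\infty$ jointly in the point and in a parameter $\mu\in\R^2$, and let it have a hyperbolic saddle for $\mu=\mu_0$. The stable and unstable manifolds of the saddle are $C^\infty$ curves tangent to the eigendirections. Suppose that a compact arc of one of them contains the saddle and is a smooth graph over an interval $I$ of the first coordinate axis. Then for $\mu$ near $\mu_0$ the saddle persists, and the arc continues to an arc of the corresponding manifold which is the graph over $I$ of a function that is $C^\infty$ jointly in its argument and in $\mu$.}
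\medskip

We apply (S) once in each zone, with $\mu=(c,\eps)$ and $\mu_0=(1,0)$.

\subsection{Equations in the convective-diffusive zone}

For $\eps>0$, the formulas
\begin{equation}
\label{eq:change}
\theta=1-\frac{\eps}{s},\qquad \eta=\theta\,(c-sw)
\end{equation}
define a diffeomorphism from $\{s>\eps,\ c-sw>0\}$ onto $\{0<\theta<1,\ \eta>0\}$. In the latter region, the orbits of \eqref{eq:system} are the solution curves of $\frac{\dd}{\dd\theta}(c\theta-\eta)=\omega/\eta$. By \eqref{eq:g} and \eqref{eq:change},
\[
c\theta-\eta=(s-\eps)w,\qquad \frac{\dd\theta}{\dd s}=\frac{\eps}{s^2},\qquad
\frac{\omega}{\eta}=\frac{g(1/s)}{\eps\,(c-sw)} .
\]
The equation for the orbits is therefore equivalent to
\begin{equation}
\label{eq:outer_scalar}
\frac{\dd}{\dd s}\big[(s-\eps)w\big]=\frac{\phi(s)}{c-sw},\qquad
\phi(s):=s^{-2}g(1/s)=\tfrac12s^{-3}\e^{-1/s},
\end{equation}
whose solution curves are the orbits of
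\begin{equation}
\label{eq:outer}
s'=s-\eps,\qquad w'=-w+\frac{\phi(s)}{c-sw}.
\end{equation}
We set $\phi(s)=0$ for $s\le0$. Then $\phi\in C^\infty(\R)$, so \eqref{eq:outer} is $C^\infty$ in a full neighbourhood of $(s,w,c,\eps)=(0,0,1,0)$, negative $\eps$ included. Note also that
\begin{equation}
\label{eq:phi_int}
2\int_0^{1/y}\phi(r)\,\dd r=(1+y)\e^{-y},\qquad y>0 .
\end{equation}

\begin{lemma}
\label{lem:outer}
There are $s_0>0$, a neighbourhood $U\subset\{|\eps|<s_0\}$ of $(c,\eps)=(1,0)$, and a $C^\infty$ function $W(s;c,\eps)$ on $[-s_0,s_0]\times U$ such that $V:=c-sW$ satisfies $V>\frac12\max\{1,c\}$ and
\begin{equation}
\label{eq:W}
(s-\eps)W(s;c,\eps)=\int_\eps^s\frac{\phi(r)}{V(r;c,\eps)}\,\dd r .
\end{equation}
For $\eps>0$, the curve $\theta=1-\eps/s$, $\eta=\theta V(s;c,\eps)$, $\eps<s\le s_0$, is a piece of an orbit of \eqref{eq:system} which leaves $p_-$ with slope $\lambda_s>\lambda_w$. For $\eps=0$,
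\begin{equation}
\label{eq:V0}
V(1/y;c,0)^2=c^2-(1+y)\e^{-y},\qquad y\ge y_0:=1/s_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $(c,\eps)=(1,0)$, the origin is an equilibrium of \eqref{eq:outer} with Jacobian $\operatorname{diag}(1,-1)$. By (S), the local unstable manifold is a graph $w=W(s;c,\eps)$ with $W$ of class $C^\infty$. The bound on $V$ holds once $s_0$ and $U$ are small. Invariance of the graph means that $(s-\eps)\partial_sW=-W+\phi/V$. This is \eqref{eq:outer_scalar}, and it integrates to \eqref{eq:W}.

For $\eps>0$, the curve in the statement is thus a piece of an orbit. It tends to $p_-$ as $s\downarrow\eps$, with slope $\lambda=V(\eps;c,\eps)$. The invariance equation at $s=\eps$ reads $WV=\phi(\eps)$, so
\[
\lambda(c-\lambda)=\eps WV=\eps\phi(\eps)=a .
\]
Since $\lambda>c/2$, it is the larger of two distinct roots of \eqref{eq:char}.

For $\eps=0$, equation \eqref{eq:outer_scalar} becomes $V\partial_sV=-\phi$, with $V=c$ at $s=0$. Now \eqref{eq:V0} follows from \eqref{eq:phi_int}.
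\end{proof}

\begin{remark}
The map \eqref{eq:change} compresses every interval $0\le\theta\le1-\kappa$ into an $\mathcal O(\eps)$ neighbourhood of $s=0$, whereas the fixed value $s=s_0$ corresponds to $\theta=1-\eps y_0$. This is why a local invariant manifold suffices. In \cite{JKS}, both $1-\theta$ and $s$ are kept as variables, and the conservation of their product $\eps$ gives rise to the resonant saddles.
\end{remark}

\subsection{Equations in the reactive-diffusive zone}

In the variables $(y,\eta)$, and with independent variable $z/\eps$, system \eqref{eq:system} reads
\begin{equation}
\label{eq:inner}
y'=-\eta,\qquad \eta'=\eps c\eta-(1-\eps y)g(y).
\end{equation}
This system is $C^\infty$ for all real $c$ and $\eps$. The origin, which represents $p_+$, is always a hyperbolic saddle, since the Jacobian there has determinant $-\frac12$. For $\eps=0$ the function $\eta^2+(1+y)\e^{-y}$ is a first integral, and the stable manifold in $y\ge0$ is the graph of
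\begin{equation}
\label{eq:h}
h(y):=\sqrt{1-(1+y)\e^{-y}} .
\end{equation}
We have $h'(0)=1/\sqrt2$, and $h'=g/h>0$ for $y>0$. We apply (S) to the arc $0\le y\le y_0$. After shrinking $U$, the stable manifold contains a graph
\begin{equation}
\label{eq:N}
\eta=N(y;c,\eps),\qquad N\in C^\infty([0,y_0]\times U),\qquad N(y;c,0)=h(y),
\end{equation}
with $N(0;c,\eps)=0$ and $\partial_yN>0$. In particular, $N>0$ for $y>0$.

\subsection{Singular heteroclinic orbits}

For $c\ge1$ we set $\ell_c(\theta):=\max\{0,\,1-c(1-\theta)\}$ and
\[
\Gamma(c):=\big\{(\theta,\ell_c(\theta)):0\le\theta\le1\big\}\ \cup\ \big(\{1\}\times[0,1]\big).
\]
These are the singular orbits of \cite{JKS}.\footnote{In the arXiv version of \cite{JKS} the vertical segment is printed with first coordinate $0$. It is the limit of the reactive-diffusive zone, and lies on $\theta=1$.} They follow the $\theta$-axis from $p_-$ to $\theta=1-1/c$, rise with slope $c$ to the point $(1,1)$, and descend vertically to $p_+$. The first piece reduces to a point when $c=1$.

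\section{The main result}
\label{sec:main}

We can now state the theorem. We write $d_H$ for the Hausdorff distance.

\begin{thm}
\label{thm:main}
There are $\eps_0>0$ and a $C^\infty$ function $\overline c:[0,\eps_0)\to[1,\infty)$ with
\begin{equation}
\label{eq:speed}
\overline c(0)=1,\qquad \overline c'(0)=\int_0^\infty\big(1-h(y)\big)\,\dd y-1>0,
\end{equation}
such that system \eqref{eq:system} has the following properties for every $\eps\in(0,\eps_0)$:
\begin{enumerate}
\item[(i)] For $0<c<\overline c(\eps)$ there is no connection.
\item[(ii)] For $c=\overline c(\eps)$ there is a strong connection. It converges to $\Gamma(1)$ in Hausdorff distance as $\eps\to0$.
\item[(iii)] For every $c>\overline c(\eps)$ there is a weak connection. For each fixed $c>1$, it converges to $\Gamma(c)$ in Hausdorff distance as $\eps\to0$.
\end{enumerate}
More precisely, for every $\sigma>1$ the connections $\gamma(c,\eps)$ satisfy
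\begin{equation}
\label{eq:rate}
d_H\big(\gamma(c,\eps),\Gamma(c)\big)=\mathcal O\big(\eps\ln(1/\eps)\big)\quad\text{as }\eps\to0,\text{ uniformly for }c\in[\overline c(\eps),\sigma].
\end{equation}
\end{thm}

This contains \cite[Thm.~4.1]{JKS}. The function called $h^s$ there is $h^s(x)=h(-x)$ for $x\le0$, so the two formulas for $\overline c'(0)$ agree; the numerical value of this explicit constant is $\overline c'(0)\approx0.34405$. The statement above is slightly stronger, in that $\eps_0$ does not depend on an upper bound for $c$, and the convergence is uniform down to $c=\overline c(\eps)$ and comes with a rate.

\section{Matching and proof}
\label{sec:proof}

\subsection{The strong connection}

The two graphs from Section \ref{sec:analysis} both reach the line $\theta=1-\eps y_0$, where we compare them directly.

\begin{lemma}
\label{lem:match}
There are $\eps_0>0$ and a $C^\infty$ function $\overline c$ on $(-\eps_0,\eps_0)$ with $\overline c(0)=1$ such that \eqref{eq:system} has a strong connection when $0<\eps<\eps_0$ and $c=\overline c(\eps)$.
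\end{lemma}

\begin{proof}
The function
\[
D(c,\eps):=\big[(1-\eps y_0)V(s_0;c,\eps)\big]^2-N(y_0;c,\eps)^2
\]
is $C^\infty$ on $U$. By \eqref{eq:V0}, \eqref{eq:h} and \eqref{eq:N},
\[
D(c,0)=c^2-1 .
\]
The implicit function theorem gives a $C^\infty$ function $\overline c$ with $\overline c(0)=1$ and $D(\overline c(\eps),\eps)=0$. For $\eps>0$, the two quantities which are squared in $D$ are positive. They are the heights at $\theta=1-\eps y_0$ of the orbit in Lemma \ref{lem:outer} and of the stable manifold of $p_+$. Hence these orbits coincide when $c=\overline c(\eps)$, and they form a strong connection.
\end{proof}

From now on, $\eta=\overline P(\theta)$ denotes the graph of this connection, and we abbreviate $\overline c(\eps)$ to $\overline c$.

\begin{lemma}
\label{lem:derivative}
The derivative $\overline c'(0)$ is given by \eqref{eq:speed}, and it is positive.
\end{lemma}

\begin{proof}
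For $0\le y<1/\eps$, let $u_\eps(y)$ be the value of $\overline c\,\theta-\overline P(\theta)$ at $\theta=1-\eps y$, and let $u_\eps(y)=0$ for $y\geq1/\eps$. The energy identity \eqref{eq:energy} at $\theta=0$ gives
\[
\int_0^1\omega\,\dd\theta=\overline c\int_0^1\overline P\,\dd\theta=\frac{\overline c^{\,2}}{2}-\eps\,\overline c\int_0^\infty u_\eps\,\dd y .
\]
Together with \eqref{eq:mass}, this yields
\begin{equation}
\label{eq:quotient}
\frac{\overline c^{\,2}-1}{2\eps}=\overline c\int_0^\infty u_\eps\,\dd y-1+o(1)\qquad\text{as }\eps\to0 .
\end{equation}
On $[0,y_0]$ we have $u_\eps=\overline c\,(1-\eps y)-N(y;\overline c,\eps)$, which tends to $1-h$ uniformly. For $y_0\le y<1/\eps$ and $s=1/y$ we have $u_\eps(y)=(s-\eps)W(s;\overline c,\eps)$. By \eqref{eq:V0}, this tends pointwise to $1-V(s;1,0)=1-h(y)$. By \eqref{eq:W}, \eqref{eq:phi_int} and $V>\frac12$, it satisfies $0\le u_\eps(y)\le(1+y)\e^{-y}$. The formula for $\overline c'(0)$ now follows from \eqref{eq:quotient} by dominated convergence.

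Finally, $1-h>\frac12(1-h^2)=\frac12(1+y)\e^{-y}$, and the last function has integral $1$ over $(0,\infty)$. Hence $\overline c'(0)>0$.
\end{proof}

We decrease $\eps_0$ so that $\overline c(\eps)>1$ for $0<\eps<\eps_0$.

\subsection{Other wave speeds}

\begin{lemma}
\label{lem:other}
Let $0<\eps<\eps_0$. There is no connection for $0<c<\overline c$, and there is a weak connection for every $c>\overline c$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the branch of the stable manifold of $p_+$ which approaches $p_+$ from $\theta<1$. By Lemma \ref{lem:graph}, it is the only candidate for a connection. Put $d:=\eta-\overline P(\theta)$ for $0<\theta<1$. By \eqref{eq:m}, $d$ has the sign of $\overline c-c$ on $\gamma$ near $p_+$. By \eqref{eq:system} and \eqref{eq:energy},
\begin{equation}
\label{eq:cross}
\dot d=(c-\overline c)\,\overline P(\theta)\qquad\text{wherever }d=0 .
\end{equation}
So $d$ keeps its sign when $\gamma$ is followed backwards, as long as $0<\theta<1$.

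Suppose that $c<\overline c$ and that $\gamma$ is a connection, with graph $P$. Then $P>\overline P$ on $(0,1)$, so $P'(0)\ge\lambda_s(\overline c)$. But $P'(0)$ is a real root of \eqref{eq:char}, so $P'(0)\le\lambda_s(c)<\lambda_s(\overline c)$. This is a contradiction.

Now let $c>\overline c$. Near $p_+$, the branch $\gamma$ lies in the region $R:=\{0<\theta<1,\ 0<\eta<\overline P(\theta)\}$. The corners of $R$ are equilibria. The vector field points strictly outwards on the upper boundary by \eqref{eq:cross}, and on the lower boundary because $\dot\eta=-\omega<0$ there. Hence $\gamma$ stays in $R$ in backward time. Since $\theta$ is monotone in $R$, the $\alpha$-limit set of $\gamma$ is an invariant subset of a vertical line $\theta=\theta_*\in[0,1)$, so it is $\{p_-\}$. Thus $\gamma$ is a connection with $P<\overline P$ on $(0,1)$. It follows that $P'(0)\le\lambda_s(\overline c)<\lambda_s(c)$, and therefore $P'(0)=\lambda_w(c)$.
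\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

In view of Lemmas \ref{lem:match}--\ref{lem:other}, it remains to prove \eqref{eq:rate}. The convergence statements in (ii) and (iii) then follow, because $\overline c(\eps)\to1$ and $d_H(\Gamma(c),\Gamma(1))\le c-1$.

Let $P$ be the graph of a connection with $1\le c\le\sigma$. Put $\delta:=4\eps\ln(1/\eps)$, with $\eps$ so small that $\eps\le\delta<1$. The constants implied below depend only on $\sigma$. On $[0,1-\delta]$ we have
\[
\omega\le\tfrac12\eps^{-2}\e^{-\delta/\eps}=\tfrac12\eps^2\le\delta^2 .
\]
By \eqref{eq:mass} and \eqref{eq:energy}, $0\le P\le1$ on $[0,1]$, and
\[
P(1-\delta)^2\ge(1-2\eps)-2\delta^2-2\sigma\delta .
\]
Hence $P(1-\delta)=1-\mathcal O(\delta)$.

Let $0\le\theta\le1-\delta$. Since $P'\le c$,
\[
P(\theta)\ge P(1-\delta)-c(1-\delta-\theta)\ge1-c(1-\theta)-\mathcal O(\delta).
\]
For the opposite bound, note that $P'\ge c-\delta>0$ at every point of $[0,1-\delta]$ where $P\ge\delta$. So either $P(\theta)<\delta$, or $P\ge\delta$ throughout $[\theta,1-\delta]$, in which case
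\[
P(\theta)\le1-(c-\delta)(1-\delta-\theta)\le1-c(1-\theta)+(\sigma+1)\delta .
\]
Together with $P\ge0$, these bounds give $|P-\ell_c|=\mathcal O(\delta)$ on $[0,1-\delta]$.

Over $[1-\delta,1]$, both the graph of $P$ and $\Gamma(c)$ lie in the rectangle $[1-\delta,1]\times[0,1]$, and both attain every height between $0$ and $1-\mathcal O(\delta)$. These two pieces are therefore also at Hausdorff distance $\mathcal O(\delta)$. This proves \eqref{eq:rate} and completes the proof. \qed

\section{Summary and outlook}
\label{sec:summary}

The minimal wave of the ZFK equation is obtained by matching the separatrices of two planar hyperbolic saddles, those of \eqref{eq:outer} and \eqref{eq:inner}. Both systems are smooth in $(c,\eps)$ across $\eps=0$, and the matching condition at $\eps=0$ is $c^2=1$. This accounts for the smoothness of $\overline c$, without a transition map, a normal form or a slow manifold. In particular, the slow manifold expansion which is derived as a separate result in \cite{JKS} is not needed for the theorem, and we have not reproved it.

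The construction uses the exponential only through the fact that $s^{-2}g(1/s)$ is smooth and flat at $s=0$. It also uses the factor $\theta$ in $\omega$, which cancels in the variable $\eta/\theta$. We have not considered Lewis numbers other than one, for which the travelling wave problem is three-dimensional and a loss of smoothness is suspected \cite[Rem.~2.5]{Jelbart}. It would be interesting to know whether a similar substitution can decide the regularity of the speed in that case.

\end{document}
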